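# Commutators in Chevalley Lie Algebras over Dedekind Domains via Regular Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be the Lie algebra of a simple, simply connected Chevalley group not of type $A$, and let $R$ be a Dedekind domain over whose residue fields $\mathfrak g$ is simple. We prove that every element of $\mathfrak g\otimes R$ is a single bracket, with one factor in a fixed conjugacy class. This applies to $E_8$ over $\mathbb Z$ and over every ring of integers, and to the other types after inverting one prime. It answers, for these rings, a question of Kunyavskiĭ, Makedonskyi and Regeta, and it settles their conjecture on the bracket width of current algebras. Our main tool is an element of $\mathfrak g$ that remains regular modulo every prime, including the bad ones.

## 1. Introduction

### 1.1. The Commutator Problem over Rings

The *bracket width* of a Lie algebra is the least $w$ such that every element of its derived algebra is a sum of $w$ brackets. Brown proved that a split simple Lie algebra over a sufficiently large field has width one [Br], and Hirschbühl improved the bounds on the field [Hi]. This is the Lie analogue of Ore's conjecture.

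Over rings, the problem has been studied mainly for matrices. Laffey and Reams proved that every integer matrix of trace zero is a commutator [LR]. Stasinski extended this to principal ideal rings $R$ [S1], and then showed that $\mathfrak{sl}_n(R)$ has width one for $n\ge3$ [S2].

Kunyavskiĭ, Makedonskyi and Regeta asked for the width of the Lie algebras $\mathfrak g(R)$ of the other types [KMR, §3]. They proved that it is at most two when $R$ is an algebra over an algebraically closed field of characteristic zero.

### 1.2. The Main Results

Let $G$ be a split, simple, simply connected group scheme over $\mathbb Z$, with Lie algebra $\mathfrak g$ and root system $\Phi$ of rank $r$. *Throughout, $\Phi$ is not of type $A$.* Put
$$
n_\Phi=1\ \text{ for } E_8,\qquad n_\Phi=3\ \text{ for } E_6,\,G_2,\qquad n_\Phi=2\ \text{ otherwise.}
$$
For a field $\kappa$, the Lie algebra $\mathfrak g_\kappa$ is simple exactly when $n_\Phi$ is invertible in $\kappa$ [Ho].

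**Theorem 1.1** (see §7). *Let $R$ be a Dedekind domain in which $n_\Phi$ is invertible. There is $x\in\mathfrak g_R$ such that every element of $\mathfrak g_R$ is $G(R)$-conjugate to an element of $[x,\mathfrak g_R]$. In particular, every element of $\mathfrak g_R$ is a single bracket.*

There is no hypothesis on the class group of $R$ or on the size of its residue fields. In type $E_8$ there is no hypothesis at all.

We deduce Theorem 1.1 from a statement that also allows the prime $n_\Phi$. Call an element of $\mathfrak g_\kappa$ *full* if some $G(\kappa)$-conjugate of it has a nonzero coefficient at a long root. Let $0\ne z\in\mathfrak g_R$, and let $\mathfrak q$ be a maximal ideal. The *primitive reduction* of $z$ at $\mathfrak q$ is obtained by dividing $z$ by the largest possible power of a uniformizer and reducing modulo $\mathfrak q$.

**Theorem 1.2** (see §7). *Let $R$ be any Dedekind domain. In types $C_r$ and $F_4$, assume that $2$ is invertible. There is $x\in\mathfrak g_R$ such that every nonzero $z\in\mathfrak g_R$ whose primitive reductions are all full is $G(R)$-conjugate to an element of $[x,\mathfrak g_R]$.*

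In types $D$ and $E$, every noncentral element is full. For example, an element of $\mathfrak e_7(\mathbb Z)$ is a bracket whenever its primitive reduction at $2$ is not central.

In type $C$ the hypothesis of Theorem 1.1 is necessary, since $\mathfrak g$ is not perfect in characteristic $2$. In the other types we do not decide whether an element with a non-full primitive reduction at the prime $n_\Phi$ is a bracket.

### 1.3. Current Algebras

Let $k$ be algebraically closed of characteristic zero. Conjecture 2 of [KMR] predicts that a current algebra over $k[[t]]$ has width two in types $A_r$ and $C_r$ with $r\ge2$, and width one in all other types.

**Corollary 1.3.** *The Lie algebra $\mathfrak g_k\otimes_kR$ has width one when $R$ is $k[[t]]$ or the coordinate ring of a smooth connected affine curve over $k$.*

Thus the conjecture holds in types $B,D,E,F,G$, the cases left open in [KMR]. It fails in type $C$, and by [S2] it also fails in type $A$. The arXiv version of [KMR] asserts width two in these last two types; we locate the discrepancy in Remark 6.3.

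### 1.4. The Method and Its Relation to Other Work

We construct $x$ so that $C=\mathfrak g_R/[x,\mathfrak g_R]$ is projective of rank $r$. Conjugating $z$ into $[x,\mathfrak g_R]$ then amounts to $r$ equations on $G$. These equations are affine-linear along a commutative unipotent subgroup, and their linear part drops rank only in codimension two. This reduces the problem to the completions of $R$, where we solve it one degree at a time for a suitable grading.

The idea of choosing one factor of a commutator to be regular modulo every prime comes from the work of Laffey–Reams and Stasinski. Over a field, our equations amount to removing the Cartan component of $z$, as in Brown's proof. The slice in which we find $x$ is Kostant's [Ko]. Approximation away from codimension two is known over number rings (see [CLX]); we prove the version needed here for all Dedekind domains.

### 1.5. Conventions

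The ring $R$ is a Dedekind domain that is not a field. Its fraction field is $K$, and its completion at a maximal ideal $\mathfrak q$ is $O_{\mathfrak q}$.

We use Bourbaki's simple roots $\alpha_i$, fundamental weights $\varpi_i$ and coordinates $\varepsilon_i$. The highest root is $\theta$, and $c_i(\gamma)$ is the coefficient of $\alpha_i$ in a root $\gamma$. We fix a Chevalley basis, with Cartan subalgebra $\mathfrak t$, root vectors $e_\gamma$ and $f_\gamma=e_{-\gamma}$, and coroots $h_\gamma=[e_\gamma,f_\gamma]$. The coefficient of $e_\gamma$ in $z$ is $z_\gamma$, and the root subgroups are $t\mapsto u_\gamma(t)$. We often use the following fact: if $\beta$ is long and $\gamma\neq\beta$ satisfies $(\gamma,\beta)>0$, then
$$
[e_{\beta-\gamma},f_\beta]=\pm f_\gamma. \tag{1.1}
$$

The *bad* primes are $2$, together with $3$ in the exceptional types and $5$ in type $E_8$. All other characteristics, including zero, are *good*. In good characteristic, $\mathfrak g$ has a nondegenerate invariant form, and the centralizer of $e=\sum_ie_{\alpha_i}$ has dimension $r$ [Sp, SS].

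## 2. Approximation Away from Codimension Two

In this section, we prove the lemma that turns local solutions into global ones.

**Lemma 2.1.** *Let $X$ be $\mathbb A^n_R$ or $G_R$, and let $Z\subset X$ be a closed subscheme with $Z_K$ of codimension at least two. For each $\mathfrak q$, let $\Omega_{\mathfrak q}\subset X(O_{\mathfrak q})$ be a nonempty open set containing every point whose reduction lies outside $Z$. Then some point of $X(R)$ lies in every $\Omega_{\mathfrak q}$.*

*Proof.* First let $X=\mathbb A^n_R$. Choose $a_0\in R^n$ outside $Z_K$. The set $S$ of primes at which $a_0$ reduces into $Z$ is finite.

By the Chinese remainder theorem, the points of $R^n$ lying in $\Omega_{\mathfrak q}$ for all $\mathfrak q\in S$ include a congruence class modulo a nonzero ideal. They are therefore Zariski dense. The lines joining $a_0$ to $Z_{\overline K}$ sweep out a set of dimension less than $n$. So we can choose such a point $a_1$ for which the line $\ell(t)=a_0+t(a_1-a_0)$ misses $Z_{\overline K}$.

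Then $\ell^{-1}(Z)$ lies over a finite set $S'$ of primes. Choose $t\in R$ close to $1$ at the primes of $S$, and congruent to $0$ at those of $S'\setminus S$. The point $\ell(t)$ is as required.

Now let $X=G_R$. For a local ring $O$, the group $G(O)$ is generated by root elements [Ma] and equals $U^+(O)U^-(O)U^+(O)U^-(O)$, where $U^\pm$ are opposite maximal unipotent subgroups [VSS]. This gives a morphism $\psi:\mathbb A^n\to G$ that is surjective on points over every local ring.

Put $\varphi(a,b)=\psi(a)\psi(b)$. Over $K$, the map $\psi$ is flat on a dense open set, and $\varphi$ is flat whenever $a$ or $b$ lies in that set. Hence $\varphi^{-1}(Z)_K$ has codimension at least two. Apply the first case to $\varphi^{-1}(Z)$ and the sets $\varphi^{-1}(\Omega_{\mathfrak q})$. ∎

## 3. An Everywhere Regular Element

In this section, we construct $x$ when $\Phi$ is not of type $C$. Type $C$, which includes $B_2$, is treated in §6.

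### 3.1. The Parabolic Subalgebra

We use the following data. In each row, $J=(j_1,\dots,j_{d-1})$ is a path in the extended Dynkin diagram starting next to the affine node.

| $\Phi$ | $J$ | $d$ | $\nu$ | weight $\xi$ | root $\eta$ |
|---|---|---|---|---|---|
| $B_r\ (r\ge3)$, $D_r\ (r\ge4)$ | $(2,\dots,r-1)$ | $r-1$ | $1$ | $\frac12(\varepsilon_1-\varepsilon_2-\dots-\varepsilon_r)$ | none |
| $E_6$ | $(2,4,3,1)$ | $5$ | $6$ | $\alpha_6$ | $\alpha_6$ |
| $E_7$ | $(1,3,4,5,6)$ | $6$ | $7$ | $\varpi_2-2\varpi_7$ | none |
| $E_8$ | $(8,7,6,5,4,3)$ | $7$ | $2$ | $3\varpi_1-2\varpi_2$ | none |
| $F_4$ | $(1,2)$ | $3$ | $4$ | $\alpha_4$ | $\alpha_4$ |
| $G_2$ | $(2)$ | $2$ | $1$ | $0$ | none |

Grade $\mathfrak g=\bigoplus_{j=-m}^m\mathfrak g_j$ by $\deg\gamma=\sum_{i\notin J}c_i(\gamma)$, where $m=\deg\theta$. Let $P=LU$ be the corresponding parabolic, with $\mathfrak l=\mathfrak g_0$ and $\mathfrak n=\mathfrak g_{>0}$. Write $\Phi_L$ and $W_L$ for the roots and Weyl group of $L$.

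Put $\beta_1=\theta$ and $\beta_{i+1}=\beta_i-\alpha_{j_i}$. The roots of degree $m$ are the long roots $\beta_1,\dots,\beta_d$, and $\Phi_L=\{\beta_i-\beta_j: i\neq j\}$. The derived group of $L$ is $\mathrm{SL}_d$, acting on $\mathfrak g_{-m}$ by its standard representation. The group $W_L=S_d$ permutes the $\beta_i$.

In type $F_4$, put $a_i=\frac12(\beta_1+\beta_2+\beta_3)-\beta_i$. Then $a_1,a_2,a_3,\eta$ are mutually orthogonal short roots. Let $\Psi$ consist of $\Phi_L$ and the $\pm\beta_i$, together with the $\pm a_i$ in type $F_4$.

Finally, put
$$
\Gamma=\{\gamma\in\Phi:\ 2c_\nu(\gamma)>c_\nu(\theta)\},\qquad \mathfrak a=\bigoplus_{\gamma\in\Gamma}\mathbb Ze_\gamma .
$$
Since $\nu\notin J$, this is a $P$-stable abelian subalgebra of $\mathfrak n$. For $v\in\mathfrak a$, write $\exp v=\prod_{\gamma\in\Gamma} u_\gamma(v_\gamma)$. Over any ring,
$$
\mathrm{Ad}(\exp v)z\equiv z+[v,z]\pmod{\mathfrak n}, \tag{3.1}
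$$
because the terms of order at least two in $v$ have $c_\nu>0$. Let $\Gamma_0$ be the set of long roots of $\Gamma$, except that $\Gamma_0=\Gamma$ in type $G_2$.

**Lemma 3.1.**

1. *Over any field, the linear forms on $\mathfrak t$ that vanish on all $h_{\beta_i}$ are the multiples of $\xi$.*
2. *No root other than $\pm\eta$ is orthogonal to all the $\beta_i$.*
3. *For every $\gamma\in\Gamma_0$, the coroots of $\Gamma_0\setminus\{\gamma\}$ generate the coroot lattice.*
4. *Suppose $\Phi\ne G_2$. In good characteristic, $\xi(h_\gamma)=0$ if and only if $\gamma\in\Psi$. Moreover, $\Gamma\setminus\Psi$ contains two roots $\gamma$ with $(\gamma,\theta)>0$.*

*Proof.* (1) In type $G_2$, the $h_{\beta_i}$ form a basis of the coroot lattice. In the other types, the quotient of the coroot lattice by their span is $\mathbb Z^2$ modulo the pair of coefficients of $h_\theta$ outside $J$. This pair is $(1,1)$, $(2,1)$ or $(2,3)$. So the quotient is $\mathbb Z$, and $\xi$ generates its dual.

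(2) In type $G_2$ this follows from (1). Otherwise such a root is an integer multiple of $\xi$. In types $B$ and $D$ no multiple of $\xi$ is a root. In types $E_7$ and $E_8$, the squared length of $\xi$ is $7/2$ and $8$ respectively, which exceeds $2$. In types $E_6$ and $F_4$ we have $\xi=\eta$.

(3) In type $G_2$, the three coroots are $h_{\beta_1}$, $h_{\beta_2}$ and their sum. In types $B,D,F$, we have $\Gamma_0=\{\varepsilon_1\pm\varepsilon_j:j\geq2\}$. In types $E_6,E_7,E_8$, the set $\Gamma$ consists of the weights of, respectively,

- a half-spin representation of $D_5$;
- a $27$-dimensional representation of $E_6$;
- a $28$-dimensional and an $8$-dimensional fundamental representation of $A_7$.

In these three types, the differences of elements of $\Gamma$ include every $\alpha_i$ with $i\ne\nu$, and the values of $c_\nu$ on $\Gamma$ have greatest common divisor $1$. Thus in all types the coroots of $\Gamma_0$ generate. Outside type $G_2$, these descriptions also show that each $\gamma\in\Gamma_0$ equals $\gamma_1+\gamma_2-\gamma_3$ for some $\gamma_i\in\Gamma_0\setminus\{\gamma\}$.

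(4) The roots in the span of the $\beta_i$ are those whose two coefficients outside $J$ are proportional to those of $\theta$. They form $\Psi$. For the other roots, $|\xi(h_\gamma)|$ is $1$ or $2$, or possibly $3$ in type $E_8$. This proves the first assertion.

For the second, take $\varepsilon_1$ and $\varepsilon_1-\varepsilon_3$ in type $B$, and take $\varepsilon_1-\varepsilon_3$ and $\varepsilon_1-\varepsilon_4$ in types $D$ and $F$. In types $E_6,E_7,E_8$ there are $10,16,28$ roots $\gamma\in\Gamma$ with $\gamma(h_\theta)=1$, of which only $4,5,6$ lie in $\Psi$. ∎

### 3.2. Regular Semisimple Elements over Prime Fields

We call $x_0\in\mathfrak l_\kappa$ *regular semisimple* if it is $L(\overline\kappa)$-conjugate to an element of $\mathfrak t$ on which no root of $G$ vanishes. Equivalently, $0$ has multiplicity exactly $r$ in the characteristic polynomial of $\operatorname{ad}x_0$ on $\mathfrak g$.

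Let $\mathfrak b_L^-$ be the negative Borel subalgebra of $\mathfrak l$, and put
$$
\mathcal H=\sum_{j\in J}e_{\alpha_j}+\mathfrak b^-_L .
$$
An element $x_0\in\mathcal H$ acts on the basis $f_{\beta_1},\dots,f_{\beta_d}$ of $\mathfrak g_{-m}$ by a Hessenberg matrix with subdiagonal entries $\pm1$. Hence $f_\theta$ is a cyclic vector. Also, $\delta(x_0)=\det(\operatorname{ad}x_0|\mathfrak g_{-m})$ is affine-linear in the coefficient of $e_{\beta_d-\beta_1}$, with slope $\pm1$.

We will impose the following linear conditions on the Cartan component of $x_0$:
$$
\eta(x_0)=1\ \text{ in types }E_6,F_4,\qquad (\beta_1+\beta_2+\beta_3)(x_0)=0\ \text{ in type }F_4. \tag{3.2}
$$
Both are invariant under conjugation by $L$.

**Lemma 3.2.** *Let $p$ be a prime, with $p\ne2$ in type $F_4$. There is a regular semisimple $x_0\in\mathcal H(\mathbb F_p)$ satisfying (3.2). In type $E_8$ with $p=5$, the value $\delta(x_0)\in\mathbb F_5^\times$ can be prescribed.*

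*Proof.* We first find $s\in\mathfrak t(\overline{\mathbb F}_p)$ that satisfies (3.2), is killed by no root, and is $W_L$-conjugate to its Frobenius image.

Suppose $\Phi\neq F_4$. Let $t_1,\dots,t_d$ be a normal basis of $\mathbb F_{p^d}$ over $\mathbb F_p$, and put $s_0=\sum_it_ih_{\beta_i}$. For $\gamma\ne\pm\eta$, some $\gamma(h_{\beta_i})$ equals $\pm1$, by Lemma 3.1(2) and because $d\ge2$. Hence $\gamma(s_0)\ne0$. Outside type $E_6$ we take $s=s_0$.

In type $E_6$, take $s=s_0+s_1$, where $s_1=\frac12h_\eta$ for $p$ odd and $s_1=3\varpi_6^\vee$ for $p=2$. The element $s_1$ is fixed by $W_L$, and $\eta(s)=1$. The only roots orthogonal to $\Phi_L=A_4$ are $\pm\eta$. For any other root $\gamma$, two of the integers $\gamma(h_{\beta_i})$ therefore differ by $1$. Then $\gamma(s_0)\notin\mathbb F_p$, so $\gamma(s)\neq0$.

In type $F_4$, the roots $\beta_1,\beta_2,\beta_3,\eta$ form a basis of $\mathfrak t^*$ over $\mathbb Z[1/2]$. Let $b_1,b_2,b_3$ be the conjugates of a trace zero element of $\mathbb F_{p^3}\setminus\mathbb F_p$. Define $s$ by $\beta_i(s)=b_i$ and $\eta(s)=1$. Then $a_i(s)=-b_i$, and up to sign the roots take the values
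$$
1,\quad \tfrac12,\quad b_i,\quad b_i-b_j,\quad b_i\pm1,\quad b_i\pm\tfrac12 .
$$
All of these are nonzero.

In type $E_8$ with $p=5$, scaling $s$ by $c\in\mathbb F_5^\times$ multiplies $\delta(s)$ by $c^7$. So $\delta(s)$ can be prescribed.

By Lang's theorem, $s$ is conjugate under $\mathrm{SL}_d(\overline{\mathbb F}_p)$ to an element of $\mathfrak l(\mathbb F_p)$. This element has distinct eigenvalues on $\mathfrak g_{-m}$, so it has a cyclic vector over $\mathbb F_p$. Conjugation by $\mathrm{SL}_d(\mathbb F_p)$ puts it in Hessenberg form with nonzero subdiagonal. An element of the adjoint torus then moves it into $\mathcal H$. ∎

### 3.3. The Element $x$

**Proposition 3.3.** *Let $R$ be as in Theorem 1.2. There is $x_0\in\mathcal H(R)$ such that, with $x=x_0+\sum_{i\notin J}e_{\alpha_i}$, the following hold.*

1. *The element $x_0$ is regular semisimple over $K$ and over every residue field of bad characteristic.*
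2. *The map $\operatorname{ad}x_0$ is invertible on the span of the $e_\gamma$ with $\gamma\in(\Psi\setminus\Phi_L)\cup\{\pm\eta\}$.*
3. *The module $C=\mathfrak g_R/[x,\mathfrak g_R]$ is projective of rank $r$, and $\mathfrak n_R\subset[x,\mathfrak g_R]$.*

*Proof.* If $R$ has characteristic $p$, take $x_0$ from Lemma 3.2. Then (1) and (2) are immediate.

In characteristic zero, let $\Lambda=\mathbb Z$, or $\Lambda=\mathbb Z[1/2]$ in type $F_4$. Apply Lemma 3.2 at each bad prime that is not invertible in $\Lambda$; there is at least one. We can arrange that the resulting values of $\delta$ are the reductions of a single sign $\epsilon=\pm1$. Indeed, the units modulo $2$ and $3$ are $\pm1$, and the value modulo $5$ can be prescribed.

The equations (3.2) and $\delta=\epsilon$ cut out an affine space over $\Lambda$ inside $\mathcal H$. This is because the linear maps in (3.2) are surjective, and $\delta=\epsilon$ determines one further coordinate. By the Chinese remainder theorem, our finitely many elements lift to a single $\Lambda$-point $x_0$ of this space. It satisfies (1).

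Part (2) follows from $\delta(x_0)=\pm1$ and (3.2). In type $F_4$, note that (3.2) makes the eigenvalues of $x_0$ on the span of the $e_{a_i}$ equal to its eigenvalues on $\mathfrak g_{-m}$.

For (3), let $\kappa$ be $K$ or a residue field. If $\operatorname{ad}x_0$ is invertible on $\mathfrak n_\kappa$, then $x$ is $U(\kappa)$-conjugate to $x_0$, as one sees by removing the terms of positive degree in turn. So in bad characteristic, (1) shows that $\ker(\operatorname{ad}x)$ has dimension $r$.

In good characteristic, $x-e$ lies in the negative Borel subalgebra. The component of greatest height of any element of $\ker(\operatorname{ad}x)$ is therefore killed by $e$. So this kernel has dimension at most $r$, and hence exactly $r$.

Thus $C$ has constant fiber dimension $r$ and is projective. By (1), the image of $\mathfrak n_R$ in $C$ is torsion, so it is zero. ∎

## 4. The Degeneracy Locus

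In this section, we reduce the main theorem to a local problem. For $w\in\mathfrak g$ over any $R$-algebra, define
$$
D_w:\mathfrak a\to C,\qquad v\mapsto[v,w]\bmod[x,\mathfrak g].
$$
By (3.1) and Proposition 3.3(3), conjugating $w$ by $\exp v$ adds $D_w(v)$ to its class in $C$, and does not change $D_w$.

### 4.1. A Local-Global Criterion

The next proposition uses only (3.1) and Proposition 3.3(3).

**Proposition 4.1.** *Let $0\neq z\in\mathfrak g_R$. Assume the following.*

*(a) The set of $g\in G_{\overline K}$ for which $D_{\mathrm{Ad}(g)z}$ is not surjective has codimension at least two.*

*(b) For each $\mathfrak q$, some $G(O_{\mathfrak q})$-conjugate $w$ of $z$ lies in $[x,\mathfrak g_{O_{\mathfrak q}}]$ and has $D_w$ surjective over $\operatorname{Frac}O_{\mathfrak q}$.*

*Then $z$ is $G(R)$-conjugate to an element of $[x,\mathfrak g_R]$.*

*Proof.* Let $I$ be the ideal generated by the coordinates of $z$, and regard $z$ as an element of $I\otimes\mathfrak g$. For a point $g$ of $G$, let $F(g)\in I\otimes C$ be the class of $\mathrm{Ad}(g)z$. Regard $D_{\mathrm{Ad}(g)z}$ as a map $D(g):\mathfrak a\to I\otimes C$. Let $Z\subset G_R$ be the closed locus where $D(g)$ is not surjective.

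Let $\Omega_{\mathfrak q}$ be the set of $g\in G(O_{\mathfrak q})$ such that the image of $D(g)$ has finite colength and contains $F(g)$. Near such a $g$, this image is a constant open submodule, by Nakayama's lemma. So $\Omega_{\mathfrak q}$ is open. It is nonempty by (b), and it contains every point whose reduction lies outside $Z$.

By (a) and Lemma 2.1, some $g\in G(R)$ lies in every $\Omega_{\mathfrak q}$. The linear equation $D(g)v=-F(g)$ is solvable over every $O_{\mathfrak q}$, and hence over $R$. For a solution $v$, we have $F(\exp(v)g)=0$. ∎

### 4.2. The Codimension Estimate

**Proposition 4.2.** *Suppose $\Phi$ is not of type $C$. If $z$ is full over $\overline K$, then condition (a) holds.*

*Proof.* We work over $\overline K$. The element $x$ is $P$-conjugate to a regular element of $\mathfrak t$, and $\mathfrak a$ is $P$-stable. So we may assume $x\in\mathfrak t$. Then $C=\mathfrak t$ and $D_w(e_\gamma)=w_{-\gamma}h_\gamma$.

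Put $\varphi_\gamma(g)=(\mathrm{Ad}(g)z)_{-\gamma}$. The $G$-submodule generated by $z$ contains a long root vector. By the Weyl group action and (1.1), it contains all root vectors. Hence no $\varphi_\gamma$ vanishes identically.

By Lemma 3.1(3), surjectivity can fail only where two functions $\varphi_\gamma,\varphi_{\gamma'}$ vanish, with $\gamma\ne\gamma'$ in $\Gamma_0$. Suppose their zero sets share an irreducible component $H$. We may assume that $\gamma$ is long.

The zero set of $\varphi_\gamma$ is stable under left multiplication by the maximal torus and by each $u_\mu(t)$ with $(\mu,\gamma)\ge0$. These generate a parabolic subgroup $P_\gamma$. It is maximal, because $\theta$ is a multiple of a fundamental weight. Since $P_\gamma$ is connected, it preserves $H$.

If $\gamma'$ is long, then $H$ is also stable under $P_{\gamma'}\ne P_\gamma$. Otherwise $\Phi=G_2$ and $\gamma'=2\alpha_1+\alpha_2$. In that case $H$ is stable under the root groups of $\pm\alpha_2$, one of which is not contained in $P_\gamma$. Either way, the divisor $H$ is stable under all of $G$, which is impossible. ∎

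## 5. The Local Problem

In this section, we verify condition (b) when $\Phi$ is not of type $C$. We extend $\xi$ to $\mathfrak g$ by zero on the root spaces. We work with the $U$-stable affine subspace
$$
\mathcal S=f_\theta+\mathfrak g_{>-m}.
$$

### 5.1. Leading Terms

**Lemma 5.1.** *Let $\kappa$ be a field that is an $R$-algebra, and let $0\le j<m$. Let $\lambda$ be a linear form on $\mathfrak g_{-j}$ over $\kappa$ that vanishes on $[x_0,\mathfrak g_{-j}]$ and on $[\mathfrak g_{m-j},f_\theta]$. If $j>0$, then $\lambda=0$. If $j=0$, then $\lambda$ is a multiple of $\xi$.*

*Proof.* By the Jacobi identity, the set of $w\in\mathfrak g_{-m}$ with $\lambda([\mathfrak g_{m-j},w])=0$ is stable under $\operatorname{ad}x_0$. It contains the cyclic vector $f_\theta$. So $\lambda$ vanishes on $[\mathfrak g_{m-j},\mathfrak g_{-m}]$.

Let $\gamma$ be a root of degree $j>0$. No $\gamma+\beta_i$ is a root, so $(\gamma,\beta_i)\ge0$ for all $i$. If $\gamma\ne\eta$, one of these products is positive by Lemma 3.1(2), and (1.1) gives $\lambda(f_\gamma)=0$. If $\gamma=\eta$, then $f_\eta=-[x_0,f_\eta]$, so again $\lambda(f_\gamma)=0$.

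For $j=0$, the space $[\mathfrak g_m,\mathfrak g_{-m}]$ contains all root vectors of $\mathfrak l$ and all $h_{\beta_i}$. Now apply Lemma 3.1(1). ∎

**Corollary 5.2.** *Suppose $\operatorname{ad}x_0$ is invertible on $\mathfrak n_\kappa$, and write $x=\mathrm{Ad}(u_0)x_0$ with $u_0\in U(\kappa)$. Let $w\in\mathcal S(\kappa)$, and put $w'=\mathrm{Ad}(u_0^{-1})w$. Then $D_w(\mathfrak g_m)$ has codimension at most one in $C_\kappa$. The map $D_w$ is surjective if $\Phi=G_2$, or if $\xi(h_\gamma)w'_{-\gamma}\ne0$ for some $\gamma\in\Gamma$.*

*Proof.* Conjugating by $u_0$, we may assume that $x=x_0$ and $w=w'$. Then $C_\kappa=\mathfrak l/[x_0,\mathfrak l]$. By Lemma 5.1, a form on $C_\kappa$ that kills $D_w(\mathfrak g_m)$ is a multiple of $\xi$. Finally, $\xi([e_\gamma,w])=\xi(h_\gamma)w_{-\gamma}$. ∎

### 5.2. Solutions over the Residue Field

**Proposition 5.3.** *Let $\kappa$ be a residue field of $R$, and let $z\in\mathcal S(\kappa)$. Some $U(\kappa)$-conjugate $w$ of $z$ satisfies*
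$$
w\in[x,\mathfrak g_\kappa]\qquad\text{and}\qquad[x,\mathfrak g_\kappa]+[\mathfrak n_\kappa,w]=\mathfrak g_\kappa .
$$
*If $\kappa$ has bad characteristic, we can also arrange that $D_w$ is surjective.*

*Proof.* **Case 1: $\operatorname{ad}x_0$ is invertible on $\mathfrak n_\kappa$.** This includes bad characteristic. Conjugating by $U(\kappa)$, we may assume $x=x_0$. It suffices to make $D_z$ surjective, since conjugation by a suitable $\exp v$ then kills the class of $z$ in $C_\kappa$. In type $G_2$, surjectivity is automatic by Corollary 5.2.

In the other types, Lemma 3.1(3) gives $\gamma\in\Gamma_0\setminus\{\eta\}$ with $\xi(h_\gamma)\ne0$ in $\kappa$. This root has positive product with some $\beta_i$. The group $W_L$ fixes $\xi$ and preserves $\Gamma$, so we may assume $(\gamma,\theta)>0$.

Since $\xi(h_\gamma)\neq0$, the root $\gamma$ is not one of the $\beta_i$. Hence $\theta-\gamma$ has positive degree. By (1.1), conjugation by $u_{\theta-\gamma}(t)$ adds $\pm t$ to $z_{-\gamma}$. We make this coefficient nonzero and apply Corollary 5.2.

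**Case 2: $\operatorname{ad}x_0$ is not invertible on $\mathfrak n_\kappa$.** The characteristic is then good. We claim that if a linear form on $\mathfrak g_\kappa$ kills $[x,\mathfrak g]$ and restricts on $\mathfrak l$ to a multiple of $\xi$, then that restriction is zero. In type $G_2$ there is nothing to prove.

Suppose the claim fails. The form kills $\mathfrak n\subset[x,\mathfrak g]$. The invariant bilinear form therefore identifies it with an element $\tau+v$ commuting with $x$, where $\tau\in\mathfrak t$ and $v\in\mathfrak n$. By Lemma 3.1(4), the centralizer $\mathfrak m$ of $\tau$ is the Levi subalgebra with root system $\Psi$.

The semisimple part of $\tau+v$ commutes with $x$ and is $U(\overline\kappa)$-conjugate to $\tau$. So $x$ is conjugate to some $x'\in\mathfrak m\cap(x_0+\mathfrak n)$. The centralizer of $x'$ has dimension at least $r$ in $\mathfrak m$, and exactly $r$ in $\mathfrak g$. Hence $\operatorname{ad}x'$ is invertible on the span of the $e_\gamma$ with $\gamma\notin\Psi$.

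On that span, $\operatorname{ad}x_0$ has the same determinant as $\operatorname{ad}x'$. Together with Proposition 3.3(2), this makes $\operatorname{ad}x_0$ invertible on $\mathfrak n_\kappa$. This contradiction proves the claim.

We now have
$$
\mathfrak g=[x,\mathfrak g]+\mathfrak g_{>-m},\qquad
\mathfrak g_{-j}\subset[x,\mathfrak g]+[\mathfrak g_{m-j},f_\theta]+\mathfrak g_{>-j}\quad(0\le j<m). \tag{5.1}
$$
The first statement follows from Proposition 3.3(2). For the second, take a form that kills the right side. Its restriction to $\mathfrak g_{-j}$ satisfies the hypotheses of Lemma 5.1, so it is zero by that lemma and the claim.

For $v\in\mathfrak g_{m-j}$, conjugation by $\prod_\gamma u_\gamma(v_\gamma)$ changes an element of $\mathcal S$ by $[v,f_\theta]$ modulo $\mathfrak g_{>-j}$. By (5.1), we can therefore move $z$ into $[x,\mathfrak g]+\mathfrak g_{>-j}$ for $j=m-1,\dots,0$ in turn. The result $w$ lies in $[x,\mathfrak g]+\mathfrak n=[x,\mathfrak g]$.

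Finally, $[v,w]\equiv[v,f_\theta]$ modulo $\mathfrak g_{>-j}$ for $v\in\mathfrak g_{m-j}$. So (5.1) also gives $[x,\mathfrak g]+[\mathfrak n,w]=\mathfrak g$. ∎

### 5.3. Solutions over the Completion

**Proposition 5.4.** *If the primitive reduction of $z$ at $\mathfrak q$ is full, then condition (b) holds at $\mathfrak q$.*

*Proof.* Write $O=O_{\mathfrak q}$, with residue field $\kappa$ and fraction field $E$. We may assume that $z$ is primitive. Since $G(O)\to G(\kappa)$ is surjective, we can conjugate $z$ so that $z_{-\theta}$ is a unit. Conjugating by $\mathrm{SL}_d(O)$, we may then assume $z\in\mathcal S(O)$.

Consider the morphism $F:U_O\to C_O$ that sends $u$ to the class of $\mathrm{Ad}(u)z$. Proposition 5.3 gives a $\kappa$-point of $F^{-1}(0)$ at which $F$ is smooth. By Hensel's lemma, it lifts to $u_1\in U(O)$ with $F(u_1)=0$.

In bad residue characteristic, this finishes the proof, since the map $D$ is already surjective over $\kappa$. In type $G_2$ it also finishes the proof, by Corollary 5.2 over $E$.

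In the remaining cases, $E$ has good characteristic. Let $Y\subset U(O)$ be the zero set of $F$, and suppose that $D_{\mathrm{Ad}(u)z}$ fails to be surjective over $E$ for every $u\in Y$. Write $x=\mathrm{Ad}(u_0)x_0$ with $u_0\in U(E)$. Let $\gamma_1,\gamma_2$ be the two roots of Lemma 3.1(4), ordered so that $\deg\gamma_1\ge\deg\gamma_2$. By Corollary 5.2, both functions
$$
u\mapsto\big(\mathrm{Ad}(u_0^{-1}u)z\big)_{-\gamma_i}
$$
vanish on $Y$.

Near $u_1$, the map $F$ is a submersion, so we may differentiate along $Y$. Put $w'=\mathrm{Ad}(u_0^{-1}u_1)z\in\mathcal S(E)$. We find that the forms $\lambda_i(v)=[v,w']_{-\gamma_i}$ on $\mathfrak n_E$ vanish on
$$
V=\{v\in\mathfrak n_E:\ [v,w']\in[x_0,\mathfrak g_E]\}.
$$
They also vanish on $\mathfrak g_m$, for degree reasons. By Corollary 5.2, the subspace $V+\mathfrak g_m$ has codimension at most one in $\mathfrak n_E$. So $\lambda_1$ and $\lambda_2$ are linearly dependent.

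On the other hand, $\lambda_i(e_{\theta-\gamma_i})=\pm1$ by (1.1). Moreover $\lambda_1(e_{\theta-\gamma_2})=0$, because the weight $\theta+\gamma_1-\gamma_2$ has degree at least $m$ and differs from $\theta$. So $\lambda_1$ and $\lambda_2$ are independent, a contradiction. ∎

## 6. The Symplectic Case

In this section, $\Phi=C_r$ with $r\ge2$, and $2$ is invertible in $R$.

Let $W\subset R^{2r}$ be the standard Lagrangian, with basis $v_1,\dots,v_r$. We use the grading $\mathfrak g_{-1}\oplus\mathfrak{gl}(W)\oplus\mathfrak g_1$ attached to its stabilizer, and put $\mathfrak a=\mathfrak n=\mathfrak g_1$. Then (3.1) holds.

Define $N\in\mathfrak{gl}(W)$ by $Nv_1=0$ and $Nv_{i+1}=v_i$, and put
$$
x=\tfrac12\mathrm{id}_W+N .
$$
The map $\operatorname{ad}x$ is invertible on $\mathfrak g_{\pm1}$, so $C=\mathfrak{gl}(W)/[N,\mathfrak{gl}(W)]$. This module is free of rank $r$, and the trace pairing identifies its dual with $R[N]$. Thus the conclusion of Proposition 3.3(3) holds, and Proposition 4.1 applies.

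For $w\in\mathfrak g$, let $B_w(v,v')=\langle wv,v'\rangle$ be the associated symmetric form.

**Lemma 6.1.** *Over a field, $D_w$ is surjective unless $B_w(v_1,v_1)=B_w(v_1,v_2)=0$.*

*Proof.* A polynomial $Q=N^j+(\text{higher powers})$ with $j<r$ kills the image of $D_w$ exactly when
$$
B_w(Qv,v')+B_w(v,Qv')=0\qquad\text{for all }v,v'\in W.
$$
Taking $(v,v')=(v_{j+1},v_1)$ gives $B_w(v_1,v_1)=0$. Taking $(v_{j+1},v_2)$ then gives $B_w(v_1,v_2)=0$. ∎

**Proposition 6.2.** *Every $z\in\mathfrak g_R$ is $G(R)$-conjugate to an element of $[x,\mathfrak g_R]$.*

*Proof.* Suppose first that $z$ has rank at least two as a matrix. We check the conditions of Proposition 4.1.

For (b), we may assume that $z$ is primitive over $O_{\mathfrak q}$. Since $2$ is a unit, $B_z(v,v)$ is a unit for some unimodular $v$. After conjugation we may assume $v=v_1$. Then $D_z$ is surjective by Lemma 6.1, and a suitable $\exp v'$ with $v'\in\mathfrak a$ moves $z$ into $[x,\mathfrak g]$.

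For (a), note that $G_{\overline K}$ is transitive on the linearly independent pairs $(v,v')$ with $\langle v,v'\rangle=0$. Suppose that the locus $B_z(v,v)=B_z(v,v')=0$ contains a divisor in this variety. That divisor is the full preimage of a component of the quadric $B_z(v,v)=0$.

For $v$ in this component, $zv$ is orthogonal to $v^\perp$, so $v$ is an eigenvector. Hence $z$ has an eigenspace of dimension $2r-1$. The eigenspaces for $\lambda$ and $-\lambda$ have equal dimension, so the eigenvalue is zero. Then $z$ has rank one, contrary to assumption. This proves (a).

Now suppose that $z$ has rank one. Let $\mathcal L\subset R^{2r}$ be the saturation of its image. By Steinitz's theorem, $W$ has a direct summand isomorphic to $\mathcal L$, since $r\ge2$.

Any summand of $R^{2r}$ isomorphic to $\mathcal L$ lies in a nondegenerate summand $\mathcal L\oplus\mathcal L^*$. Its orthogonal complement is determined up to isometry by its rank: it splits in the same way into pieces of rank two, and these are free because their determinants are trivial. So $G(R)$ is transitive on such summands, and we may assume $\mathcal L\subset W$.

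Then $z$ has image in $W$ and kills $W$. Hence $z\in\mathfrak g_1\subset[x,\mathfrak g_R]$. ∎

**Remark 6.3.** The proof of Theorem 3(ii) in the arXiv version of [KMR] claims that two elements of $\mathfrak{sp}_{2r}$ whose bracket has rank one have a nonzero common centralizer. Take $a=\frac12\mathrm{id}_W$ and $b=N+e_{\alpha_r}$. Then $[a,b]=e_{\alpha_r}$ has rank one.

An element commuting with $a$ and $b$ is a polynomial $Q$ in $N$ that kills $e_{\alpha_r}$, which is a multiple of $v_r^2\in\mathrm{Sym}^2W$. This forces $Qv_r=0$. Since $v_r$ is cyclic for $N$, we get $Q=0$. So the claim fails for this pair.

## 7. Proofs of the Main Results

*Proof of Theorem 1.2.* In type $C$, this is Proposition 6.2. In the other types, take $x$ from Proposition 3.3. Condition (b) holds by Proposition 5.4. The first step of that proof shows that $g\mapsto(\mathrm{Ad}(g)z)_{-\theta}$ is a nonzero function on $G_K$. So $z$ is full over $\overline K$, and condition (a) holds by Proposition 4.2. Now apply Proposition 4.1. ∎

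**Lemma 7.1.** *If $n_\Phi$ is invertible in the field $\kappa$, then every nonzero element of $\mathfrak g_\kappa$ is full. In types $D$ and $E$, every noncentral element is full over any field.*

*Proof.* In the first case $\mathfrak g_{\overline\kappa}$ is simple, so it is an irreducible $G$-module. Its highest weight $\theta$ is a fundamental weight, or $2\varpi_1$ in type $C$. In characteristic $p$ this weight is therefore $p$-restricted. By Steinberg's theorem, an irreducible module with restricted highest weight remains irreducible for $G(\mathbb F_p)$ [St]. In characteristic zero, $G(\mathbb Q)$ is Zariski dense.

In either case, the $G(\kappa)$-orbit of a nonzero element spans $\mathfrak g_{\overline\kappa}$. Some element of that orbit therefore has a nonzero coefficient at $\theta$.

In types $D$ and $E$ all roots are long, so we may assume $z\in\mathfrak t$. If $z$ is not central, choose a root $\gamma$ with $\gamma(z)\neq0$. Then $\mathrm{Ad}(u_\gamma(1))z=z-\gamma(z)e_\gamma$. ∎

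*Proof of Theorem 1.1 and Corollary 1.3.* By Lemma 7.1, the hypothesis of Theorem 1.2 holds for every nonzero $z$. If $\mathrm{Ad}(g)z=[x,y]$, then $z=[\mathrm{Ad}(g^{-1})x,\mathrm{Ad}(g^{-1})y]$. This proves the theorem. The rings in the corollary are Dedekind domains containing $\mathbb Q$, so the corollary follows. ∎

We close with a bound that covers the elements left undecided in §1.2, outside type $F_4$.

**Corollary 7.2.** *In types $B_r$ $(r\ge3)$, $D_r$, $E_6$, $E_7$ and $G_2$, every element of $\mathfrak g_R$ is a sum of two brackets, for every Dedekind domain $R$.*

*Proof.* Write $z=z'+z''$ with $z'_\theta=1$ and $z''_{-\theta}=1$. Theorem 1.2 applies to both summands. ∎
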